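\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\dif}{\mathsf d}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\REnd}{\operatorname{REnd}}
\newcommand{\mov}{\operatorname{mov}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Deodhar stratifications and a $dg$-model]{Standard extension algebras:\\ Deodhar stratifications and a $dg$-model for Grassmannians}
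\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Deodhar's parabolic decomposition of an open Richardson variety is a stratification in every cominuscule flag variety. For Grassmannians it coincides with the stratification of Eberhardt--Stroppel, whereas the finer decomposition by Go-diagrams is not a stratification. We then construct a finite $dg$-algebra of dotted strand diagrams and show that it is quasi-isomorphic, over the integers, to the derived endomorphism algebra of the standard sheaves on $\Gr(d,n)$. Its perfect modules therefore describe the Schubert constructible derived category. As an application, the higher multiplications in graded minimal models vanish beyond arity $\binom d2+2$, and this bound is attained for large $n$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context}
Let $Z=G/P$ be a complex flag variety, with Schubert cells $Z_y^+$ and opposite cells $Z_x^-$. The standard sheaf $\Delta_y$ is the constant sheaf on $Z_y^+$, extended by zero. Extensions from $\Delta_x$ to $\Delta_y$ are given by the compactly supported cohomology of the \emph{open Richardson variety} $\cR(x,y)=Z_x^-\cap Z_y^+$. The derived endomorphism algebra of $\Delta=\bigoplus_y\Delta_y$ determines the whole Schubert constructible derived category.

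Eberhardt and Stroppel \cite{ES} study this algebra for Grassmannians. Their main theorem says that a certain \emph{Deodhar-type decomposition} of $\cR(x,y)$ is a stratification. From it they obtain a complex which computes the extension groups. They leave two questions open.

The first is whether Deodhar's own decomposition is a stratification for Grassmannians. For general flag varieties it is not \cite{Du}; partial results on closure relations in Grassmannians are in \cite{Ma,Si}.

The second is how to upgrade their complex to a $dg$-algebra which models the derived category. Such an upgrade is announced in \cite{ES} for a sequel, which to our knowledge has not appeared. The closest earlier work is by Klamt and Stroppel \cite{KlS}. Over $\C$ they describe the extension algebra for $d\le2$, find a non-zero $m_3$ for $d=2$, and construct minimal models whose multiplications vanish beyond arity $d^2+2$. The dimensions of the extension groups over $\C$ are due to Shelton \cite{Sh} and Biagioli \cite{Bi}.

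We answer both questions.

\section*{Main results}
Varieties are complex. Coefficients are taken in a non-zero commutative noetherian ring $\Lambda$ of finite global dimension, for instance $\Z$ or any field.

\subsection{Deodhar's decomposition}
Recall that $G/P$ is \emph{cominuscule} if the unipotent radical of $P$ is abelian. Besides Grassmannians, this covers quadrics, Lagrangian and maximal orthogonal Grassmannians, and two exceptional varieties.

\begin{theorem*}[Theorem \ref{thm:strat}]
In a cominuscule flag variety, Deodhar's parabolic decomposition of every open Richardson variety is a stratification. Its closure order is given by the Bruhat order on certain involutions.
\end{theorem*}

The point is that the cells are orbits of a Borel subgroup of the Levi factor. These orbits were classified by Panyushev \cite{Pa}, and their closures were described by Gandini and Maffei \cite{GM}. For Grassmannians the cells are equal to the strata of \cite{ES} (Proposition \ref{prop:compare}), so the theorem extends the stratification result there.

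The name ``Deodhar decomposition'' is also used for a finer decomposition of the Grassmannian, indexed by Go-diagrams \cite{KW,Ma}. That one is not a stratification, already inside one open Richardson variety of $\Gr(3,8)$ (Proposition \ref{prop:go}).

\subsection{A $dg$-model}
Let $Z=\Gr(d,n)$. We label its cells by $d$-element subsets $J\subset\{1,\dots,n\}$ and write $\ell(J)=\dim Z_J^+$. In Section \ref{sec:algebra} we define a $dg$-algebra $\cA=\bigoplus\cA(I,J)$. It is spanned by diagrams of $d$ weakly ascending strands, where each non-horizontal strand may carry one odd dot. The differential resolves a crossing and inserts the difference of two dots.

\begin{theorem*}[Theorem \ref{thm:model}]
There is a quasi-isomorphism of $dg$-algebras
$$\cA\simeq\REnd\Bigl(\bigoplus\nolimits_J\Delta_J[2\ell(J)]\Bigr)^{\mathrm{op}}.$$
The Schubert constructible derived category of $\Gr(d,n)$ is equivalent to the category of perfect $dg$-modules over $\cA$.
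\end{theorem*}

The algebra $\cA$ is built from the exterior nil-Coxeter algebra of \cite{ES}, and it is a dotted variant of the strands algebra of \cite{LOT}, see also \cite{DJL}. Its basis consists of the \emph{Gauss-type} Fukaya diagrams of \cite{ES}. In general the smaller Deodhar-type complex, for which the question was posed, carries no $dg$-algebra structure with this property (Proposition \ref{prop:nogo}).

For the proof we let a topological category of unitary matrices act on the characteristic discs of the Schubert cells from \cite[\S6]{MS}. We then realize the relations of $\cA$ exactly in subanalytic chains. The topological category plays the role of a flow category, compare \cite{Fo}.

\subsection{Higher multiplications}
The algebra $\cA$ has a second grading, by weight. It gives the extension groups over $\Z$ in closed form (Theorem \ref{thm:homology}) and controls the $A_\infty$-structure.

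\begin{theorem*}[Theorem \ref{thm:ainfty}]
Let $N=\binom d2$. In every graded minimal model of $\cA$ we have $m_r=0$ for $r>N+2$. If $n\ge d(N+3)$, then $m_{N+2}\neq0$ in every graded minimal model.
\end{theorem*}

\subsection{What remains open}
We have no $dg$-model for the other cominuscule varieties. The bound $N+2$ is optimal among bounds independent of $n$, but for $d\ge3$ we do not determine the smallest $n$ at which it is attained.

\section{Deodhar's decomposition for cominuscule flag varieties}

\subsection{Notations}
Let $G\supset B\supset T$ be a simple group with a Borel subgroup and a maximal torus. Let $P\supset B$ have abelian unipotent radical and Levi factor $L\supset T$. Opposite subgroups are denoted by $B^-$ and $P^-$, and $B_L^-=B^-\cap L$. Let $W^P$ be the set of shortest representatives for $W/W_P$. Let $\Psi$ be the set of roots of the unipotent radical of $P$. For $y\in W^P$ put
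$$\Phi_y=\{\beta>0\mid y\beta<0\}\subset\Psi,\qquad \mathfrak n=\bigoplus_{\beta\in\Psi}\mathfrak g_{-\beta},\qquad \mathfrak k_y=\bigoplus_{\beta\in\Psi\setminus\Phi_y}\mathfrak g_{-\beta}.$$

We recall the parabolic decomposition of \cite{De}. Fix a reduced expression $y=t_\ell\cdots t_1$ and put $y_i=t_i\cdots t_1\in W^P$. Let $\alpha_i$ be the simple root of $t_i$ and $u_i$ its root subgroup. Every $z\in Z_y^+$ is equal to $z_\ell$ for a unique $(c_1,\dots,c_\ell)\in\C^\ell$, where
$$z_i=u_i(c_i)\dot t_i\cdots u_1(c_1)\dot t_1P.$$
Define $\gamma^i(z)\in W^P$ by $z_i\in Z^-_{\gamma^i(z)}$. The \emph{Deodhar cells} are the non-empty fibers of the map $z\mapsto(\gamma^1(z),\dots,\gamma^\ell(z))$. Those with $\gamma^\ell=x$ decompose $\cR(x,y)$.

\subsection{Deodhar cells are orbits}
Put $\beta_i=y_{i-1}^{-1}\alpha_i$, so that $\Phi_{y_i}=\{\beta_1,\dots,\beta_i\}$. We have $y_i^{-1}\alpha_i=-\beta_i$, and $\mathfrak n$ is abelian. Hence, for suitable root vectors $E_\beta\in\mathfrak g_{-\beta}$,
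\begin{equation}\label{eq:coords}
z_i=\dot y_i\exp(c_1E_{\beta_1}+\dots+c_iE_{\beta_i})P.
\end{equation}
We use these coordinates to identify $Z_y^+$ with $\mathfrak n/\mathfrak k_y$.

Since $y\in W^P$, we have $\dot yB_L^-\dot y^{-1}\subset B^-$. So the subspace $\mathfrak k_y=\mathfrak n\cap\operatorname{Ad}(\dot y^{-1})\operatorname{Lie}B^-$ is stable under $B_L^-$, and $B_L^-$ acts on $Z_y^+$. For a strongly orthogonal subset $S\subset\Phi_y$, let $\cO_S$ be the orbit of $E_S=\sum_{\beta\in S}E_\beta$, and put $\sigma_S=\prod_{\beta\in S}s_\beta$.

\begin{theorem}[Deodhar stratification]\label{thm:strat}
Let $x,y\in W^P$.
\begin{enumerate}
\item[(a)] The Deodhar cells in $Z_y^+$ are precisely the orbits $\cO_S$.
\item[(b)] The decomposition $\cR(x,y)=\bigsqcup_{y\sigma_S\in xW_P}\cO_S$ is a stratification.
\item[(c)] For two strata of $\cR(x,y)$ we have $\cO_{S'}\subset\overline{\cO_S}$ if and only if $y\sigma_{S'}y^{-1}\le y\sigma_Sy^{-1}$ in the Bruhat order.
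\end{enumerate}
\end{theorem}

\begin{proof}
The groups $\dot y\exp(\mathfrak k_y)\dot y^{-1}$ and $\dot yB_L^-\dot y^{-1}$ lie in $B^-$. Therefore the $B^-$-orbit of $\dot y\exp(X)P$ depends only on the $B_L^-$-orbit of $X\in\mathfrak n/\mathfrak k_y$. The same holds for each $y_i$. By \eqref{eq:coords}, the map $z\mapsto z_i$ is the equivariant projection $\mathfrak n/\mathfrak k_y\to\mathfrak n/\mathfrak k_{y_i}$. So every Deodhar cell is a union of orbits.

The module $\mathfrak n/\mathfrak k_y$ is dual to $\mathfrak a=\bigoplus_{\beta\in\Phi_y}\mathfrak g_\beta$. This is an abelian ideal in the Lie algebra of the Borel subgroup generated by $B_L^-$ and the unipotent radical of $P$, and that radical acts trivially. By \cite[Theorem 3.2]{Pa}, the Borel orbits in the dual of an abelian ideal are represented by the sums of weight vectors over strongly orthogonal sets of its roots. So every orbit is some $\cO_S$.

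It remains to see that different sets $S$ lie in different cells. The rank one subgroups attached to the roots in $S$ commute. Their Bruhat decompositions give $\exp(E_S)\in(\prod_{\beta\in S}U_\beta)\dot\sigma_SB$, where $U_\beta$ is the root subgroup of $\beta$. As $y\beta<0$ for $\beta\in S$, we get $\dot y\exp(E_S)P\in B^-y\sigma_SP/P$. Applying this to $y_i$ gives
$$\gamma^i(E_S)W_P=y_i\,\sigma_{S\cap\Phi_{y_i}}W_P.$$
Let $\omega$ be a dominant weight with stabilizer $W_P$. Then
$$y_i^{-1}\gamma^i(E_S)\,\omega=\omega-\sum_{\beta\in S\cap\Phi_{y_i}}\langle\omega,\beta^\vee\rangle\beta,$$
and all the coefficients $\langle\omega,\beta^\vee\rangle$ are positive. Comparing the indices $i-1$ and $i$ decides whether $\beta_i\in S$. This proves (a). It also proves (b), because the closure of an orbit is a union of orbits.

For (c), consider the projection $G/L\to G/P^-$. Its fiber over $\dot yP^-$ is $\dot y\exp(\mathfrak n)L/L\cong\mathfrak n$, and the stabilizer of $\dot yP^-$ in $B^-$ is $\dot y\exp(\mathfrak k_y)B_L^-\dot y^{-1}$. Hence the $\cO_S$ have the same closure relations as the orbits $B^-\dot y\exp(E_S)L/L$. After applying a Chevalley involution, these are described by \cite[Theorem 1.3]{GM}: the orbit of $S'$ lies in the closure of the orbit of $S$ if and only if
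$$y\sigma_SW_P\le y\sigma_{S'}W_P\quad\text{and}\quad y\sigma_{S'}y^{-1}\le y\sigma_Sy^{-1}.$$
Inside $\cR(x,y)$ the first condition is an equality.
\end{proof}

\subsection{Grassmannians}
Let $Z=\Gr(d,n)$, $I=\{i_1<\dots<i_d\}$ and $J=\{j_1<\dots<j_d\}$. A point of $Z_J^+$ is the row span of a unique $d\times n$-matrix $Y$ such that $Y_J=1$ and the $k$-th row vanishes to the right of column $j_k$. Here $Y_J$ is the submatrix with columns in $J$. The Deodhar-type decomposition of \cite{ES} divides $\cR(I,J)$ according to the double coset of $Y_I^{-1}$ under the upper triangular group of $\GL_d$.

\begin{proposition}\label{prop:compare}
The Deodhar-type strata of $\cR(I,J)$ are its Deodhar cells.
\end{proposition}

\begin{proof}
Let $r(k,b)$ be the rank of the submatrix of $Y$ with rows $\ge k$ and columns $\le b$. The group $B_L^-$ acts by rescaling, by adding lower rows to higher rows and earlier columns to later columns, and then by erasing the entries to the right of the pivots. None of these steps changes $r$. The matrix $E_S$ is a placement of non-attacking rooks, and for $b<j_k$ the number $r(k,b)$ counts the rooks in a corner. So $r$ determines $S$, and the orbits are the level sets of $r$.

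On $Z_I^-$, each column of $Y$ is a combination of the columns in $I$ weakly to its left. Hence knowing $r$ is the same as knowing the ranks of the lower left corners of $Y_I$. These ranks characterize the double coset of $Y_I$.
\end{proof}

The finer decomposition of \cite{KW} is defined as follows. One lifts a point of $Z_y^+$ to the cell $ByB/B$ and takes the minimal gallery of type a reduced word for $y$ from the standard flag to this lift. One then records the $B^-$-orbits of all flags in the gallery \cite{MR}. The resulting parts are called \emph{Deodhar components}.

\begin{proposition}\label{prop:go}
There are two Deodhar components in $\cR(\{1,2,4\},\{6,7,8\})\subset\Gr(3,8)$ such that the closure of the first meets the second but does not contain it.
\end{proposition}

\begin{proof}
Write points of the open cell as $Y=[M\,|\,1]$, where $M$ is a $3\times5$-matrix with columns $p_1,\dots,p_5$. The subspaces occurring in the gallery are the spans of $e_1,\dots,e_b$ and the first $a$ rows of $Y$, for $0\le a\le3$ and $0\le b\le5$. The $B^-$-orbit of a subspace is given by the ranks of its projections to the first $m$ coordinates, for all $m$. So a component is specified by the ranks of those blocks of $M$, with consecutive rows and columns, which meet the first row or the last column. Consider
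$$M(t)=\begin{pmatrix}1&1&0&1&1\\1&2&t&4&5\\1&3&2t&2&4\end{pmatrix}.$$
All $M(t)$ lie in the stated Richardson variety, and those with $t\ne0$ lie in one component $C$. On $C$ the vector $p_3$ is non-zero, its first entry vanishes, and $\det(p_1,p_2,p_3)=\det(p_3,p_4,p_5)=0$. Thus three linear forms have the common zero $p_3$, and the polynomial $f=\det(p_1\times p_2,\,p_4\times p_5,\,e_1)$ vanishes on $\overline C$.

Clearly $M(0)\in\overline C$. All minors of the $3\times4$-matrix formed by the non-zero columns of $M(0)$ are non-zero. Adding a small $\varepsilon\ne0$ to the bottom right entry of $M(0)$ therefore does not change its component. But it gives $f=\varepsilon$, so the new point is not in $\overline C$.
\end{proof}

\section{The algebra of dotted strands}\label{sec:algebra}

From now on $Z=\Gr(d,n)$.

\subsection{The exterior nil-Coxeter algebra}
Following \cite{ES}, let $\cN$ be the $\Lambda$-algebra generated by $\partial_1,\dots,\partial_{d-1}$ and $y_1,\dots,y_d$, subject to the following relations. The $\partial_k$ square to zero and satisfy the braid relations. The $y_l$ generate an exterior algebra. Finally, $y_l\partial_k=\partial_ky_{s_k(l)}$, where $s_k=(k,k+1)$. The elements $\partial_wy_S$, for $w\in S_d$ and $S\subset\{1,\dots,d\}$, form a basis.

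We grade homologically, with $|\partial_k|=2$ and $|y_l|=1$. The rules $\dif\partial_k=y_k-y_{k+1}$ and $\dif y_l=0$ make $\cN$ a $dg$-algebra, and
\begin{equation}\label{eq:diff}
\dif\partial_w=\sum_{\substack{t=(k,l),\ k<l\\ \ell(wt)=\ell(w)-1}}\partial_{wt}\,(y_k-y_l).
\end{equation}
We say that $\partial_wy_S$ has $\ell(w)$ \emph{crossings}, $|S|$ \emph{dots} and \emph{weight} $\ell(w)+|S|$. The product and the differential preserve the weight.

\subsection{Dotted strand diagrams}
For increasing $d$-tuples $I,J$ of real numbers put
$$W(I,J)=\{w\in S_d\mid i_{w(l)}\le j_l\text{ for all }l\},\qquad \mov(w)=\{l\mid i_{w(l)}<j_l\}.$$
We picture $w$ by strands from $i_{w(l)}$ to $j_l$. Then $\mov(w)$ is the set of non-horizontal strands. The set $W(I,J)$ is non-empty exactly if $I\le J$, that is, $i_l\le j_l$ for all $l$.

\begin{definition}
Let $\cA(I,J)\subset\cN$ be the span of the $\partial_wy_S$ with $w\in W(I,J)$ and $S\subset\mov(w)$. Let $\cA=\bigoplus\cA(I,J)$, where $I,J$ run over the $d$-element subsets of $\{1,\dots,n\}$. The differential is that of $\cN$, and elements are multiplied as matrices with entries in $\cN$.
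\end{definition}

This is a $dg$-algebra. Indeed, a concatenation of weakly ascending strands is weakly ascending, and it is non-horizontal if one of its pieces is. So $\cA(I,L)\cA(L,J)\subset\cA(I,J)$. For $t=(k,l)$ as in \eqref{eq:diff} we have $i_{w(l)}<i_{w(k)}\le j_k<j_l$. Thus $wt\in W(I,J)$ and $\mov(wt)=\mov(w)\cup\{k,l\}$, so that $\cA(I,J)$ is a subcomplex. Note that $\cA(I,I)=\Lambda$; we denote its unit by $1_I$.

\section{Chains on unitary groups}

\subsection{Subanalytic chains}
For a compact subanalytic subset $Y$ of a real analytic manifold, let $\cC_Y$ be the complex of sheaves of subanalytic chains on $Y$ with coefficients in $\Lambda$. Let $C(Y)$ be its complex of global sections. A $p$-chain is locally a linear combination of oriented subanalytic $p$-manifolds, taken up to subdivision; integral chains can be viewed as currents. We use the following standard facts, see \cite[\S9.2]{KaS} and \cite{Ha}.
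\begin{enumerate}
\item[(C-1)] $\cC_Y$ is a complex of soft sheaves representing the dualizing complex $\omega_Y$. If $Y'\subset Y$ is closed and subanalytic, then the sections supported on $Y'$ form $C(Y')$. This complex computes $R\Gamma_{Y'}(Y,\omega_Y)$, that is, the homology of $Y'$. The quotient $C(Y)/C(Y')$ computes the Borel--Moore homology of $Y\setminus Y'$.
\item[(C-2)] Chains have cross products and direct images under proper analytic maps. These operations commute with the boundary $\dif$, and they are strictly associative, graded commutative and functorial.
\item[(C-3)] A $p$-chain supported on a set of dimension less than $p$ is zero.
\end{enumerate}
In particular, $C(U(d))$ is a $dg$-algebra under the group multiplication.

\subsection{Bruhat cells}
From here on, $T\subset U(d)$ denotes the compact diagonal torus. Let $\mathbf B\subset\GL_d$ be the upper triangular group and $Q\subset\mathbf B$ the subgroup with positive real diagonal. Let $\dot w$ be the permutation matrix with entries $1$ at the positions $(w(l),l)$.

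The group $\GL_d$ is the disjoint union of the sets $Q\dot wtQ$ for $w\in S_d$ and $t\in T$. Put $K_w=U(d)\cap Q\dot wQ$, so that $U(d)\cap Q\dot wtQ=K_wt$. By the Iwasawa decomposition, $K_w$ maps diffeomorphically onto $\mathbf Bw\mathbf B/\mathbf B$. We give it the complex orientation. These cells are classical, see \cite[\S8]{St}.

The closure of $K_{s_k}$ is the disc of matrices which differ from the identity by the block
$$D(z)=\begin{pmatrix}z&r\\ r&-\bar z\end{pmatrix},\qquad |z|\le1,\quad r=\sqrt{1-|z|^2},$$
in rows and columns $k,k+1$. Let $D_k$ be the corresponding $2$-chain.

\begin{lemma}\label{lem:discs}
\begin{enumerate}
\item[(a)] If $w=s_{k_1}\cdots s_{k_p}$ is reduced, then $D_{k_1}\cdots D_{k_p}=[K_w]$.
\item[(b)] We have $D_k^2=0$, and $cD_k=D_k\,s_k(c)$ for every $c\in C(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\ell(vs)>\ell(v)$, then $Q\dot vQ\cdot Q\dot sQ=Q\dot v\dot sQ$. So the product of the open discs maps into $K_w$. Its composition with $K_w\cong\mathbf Bw\mathbf B/\mathbf B$ is the Bott--Samelson parametrization. The latter exhibits the cell as a tower of bundles with fiber $\C$, and $z/r$ is a complex coordinate on each fiber. Hence the product map is an orientation preserving diffeomorphism onto $K_w$. The boundaries of the discs do not contribute, by (C-3). This proves (a).

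The $4$-chain $D_k^2$ is supported on the $3$-manifold $SU(2)$, so it vanishes. For the last claim use the identity
$$\operatorname{diag}(t_1,t_2)\,D(z)=D(t_1t_2^{-1}z)\operatorname{diag}(t_2,t_1)$$
and the fact that rotations preserve the oriented disc.
\end{proof}

\subsection{A strict realization of $\cN$}
Let $y_l\in C(T)$ also denote the circle in the $l$-th diagonal entry. For $d=2$, the boundary of $D_1$ is the circle $z\mapsto\operatorname{diag}(z,-\bar z)$. It is homologous to $y_1-y_2$, but not equal to it. Choose an integral $2$-chain $\eta$ on the $2$-torus with
$$\dif\eta=\dif D_1-(y_1-y_2).$$
The reflection $s_1$ negates the right hand side. So $\eta+s_1(\eta)$ is an $s_1$-invariant $2$-cycle on the $2$-torus. Since $s_1$ reverses the orientation, we get
\begin{equation}\label{eq:eta}
s_1(\eta)=-\eta .
\end{equation}
For general $d$, let $\eta_k$ be the copy of $\eta$ in the coordinates $k,k+1$, and put $\xi_k=D_k-\eta_k$.

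\begin{proposition}\label{prop:Phi}
There is a homomorphism of $dg$-algebras $\Phi\colon\cN\to C(U(d))$ with $\Phi(\partial_k)=\xi_k$ and $\Phi(y_l)=y_l$.
\end{proposition}

\begin{proof}
By construction $\dif\xi_k=y_k-y_{k+1}$. The algebra $C(T)$ is graded commutative, and $y_l^2=0$ by (C-3). Also $\eta_ky_k=\eta_ky_{k+1}=0$ by (C-3). Together with Lemma \ref{lem:discs}(b) this gives $y_l\xi_k=\xi_ky_{s_k(l)}$.

By \eqref{eq:eta} we have $\xi_k^2=-D_k(\eta_k+s_k(\eta_k))+\eta_k^2=0$. If $|k-l|\ge2$, then $\xi_k$ and $\xi_l$ are even chains on commuting subgroups, so they commute.

For the remaining braid relation we may take $d=3$. Expand $\xi_1\xi_2\xi_1$ and move all factors $\eta_k$ to the right. A term with two or more such factors vanishes, since $T$ has dimension $3$. The term $D_1\eta_2D_1$ vanishes since $D_1^2=0$. The permutation $s_1s_2$ sends the ordered pair $(1,2)$ to $(2,3)$, so $\eta_1D_2D_1=D_2D_1\eta_2$. In the same way $\eta_2D_1D_2=D_1D_2\eta_1$. We obtain
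\begin{align*}
\xi_1\xi_2\xi_1&=D_1D_2D_1-D_2D_1\eta_2-D_1D_2\eta_1,\\
\xi_2\xi_1\xi_2&=D_2D_1D_2-D_1D_2\eta_1-D_2D_1\eta_2 .
\end{align*}
These agree by Lemma \ref{lem:discs}(a).
\end{proof}

\subsection{A topological category}
For increasing real $d$-tuples $I,J$, let $\widetilde M(I,J)$ be the set of $g\in\GL_d$ with
$$g_{kl}=0\ \text{ if }i_k>j_l,\qquad g_{kl}\in\mathbb R_{\ge0}\ \text{ if }i_k=j_l.$$
Put $M(I,J)=\widetilde M(I,J)\cap U(d)$. Matrix multiplication gives
\begin{equation}\label{eq:comp}
\widetilde M(I,L)\,\widetilde M(L,J)\subset\widetilde M(I,J).
\end{equation}
Moreover $\widetilde M(I,I)=Q$, so $\widetilde M(I,J)$ is a union of double cosets of $Q$. Testing the representatives $\dot wt$ yields
\begin{equation}\label{eq:cells}
M(I,J)=\bigsqcup_{w\in W(I,J)}K_w\,T_{\mov(w)},
\end{equation}
where $T_S\subset T$ is the subtorus with coordinates in $S$.

\begin{proposition}\label{prop:qis}
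The map $\Phi$ restricts to a quasi-isomorphism $\cA(I,J)\to C(M(I,J))$.
\end{proposition}

\begin{proof}
We first show that $\Phi(\partial_w)$ is supported on $M(I,J)$ for $w\in W(I,J)$. We argue by induction on $\ell(w)$, for all real tuples at once. The case $w=e$ is clear. Otherwise write $w=w's_k$ with $w(k)>w(k+1)$. Let $L$ be obtained from $J$ by replacing $(j_k,j_{k+1})$ with $(j_k-\varepsilon,j_k)$, for small $\varepsilon>0$. Since $i_{w(k+1)}<i_{w(k)}\le j_k$, we have $w'\in W(I,L)$. A matrix in the $k$-th copy of $U(2)$ lies in $M(L,J)$ as soon as its entry $(k+1,k)$ is real and non-negative. So $\xi_k$ is supported on $M(L,J)$, and the claim follows from \eqref{eq:comp}.

Now let $S\subset\mov(w)$, and let $L$ be obtained from $J$ by decreasing $j_l$ by $\varepsilon$ for each $l\in S$. Then $w\in W(I,L)$ and $T_S\subset M(L,J)$. Hence $\Phi(\partial_wy_S)$ is supported on $M(I,J)$ as well.

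Let $M^p\subset M(I,J)$ be the closed subset formed by the parts of \eqref{eq:cells} with $\ell(w)\le p$. Filter $C(M(I,J))$ by the $C(M^p)$, and filter $\cA(I,J)$ by the number of crossings. A term in the expansion of $\Phi(\partial_wy_S)$ which contains some $\eta_k$ has fewer than $\ell(w)$ disc factors. So Lemma \ref{lem:discs}(a) gives
$$\Phi(\partial_wy_S)\equiv[K_w]\,y_S\pmod{C(M^{\ell(w)-1})}.$$
The space $M^p\setminus M^{p-1}$ is the disjoint union of the spaces $K_w\times T_{\mov(w)}\cong\C^p\times T_{\mov(w)}$ with $w\in W(I,J)$ and $\ell(w)=p$. The classes $[K_w]y_S$ form a basis of its Borel--Moore homology. The associated graded of $\cA(I,J)$ has zero differential. Thus $\Phi$ is a quasi-isomorphism on each graded piece, and the filtrations are finite.
\end{proof}

\section{A $dg$-model for sheaves on Grassmannians}

\subsection{Frames}
Let $X_J$ be the space of $n\times d$-matrices $x$ with orthonormal columns such that $x_{ml}=0$ for $m>j_l$ and $x_{j_l,l}\in\mathbb R_{\ge0}$. Let $\pi_J\colon X_J\to Z$ send $x$ to its column span. This is the characteristic map of the cell $Z_J^+$, compare \cite[\S6]{MS}.

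Given the first $l-1$ columns, the $l$-th one is $(u,\sqrt{1-|u|^2},0,\dots,0)$. Here $u$ lies in the closed unit ball of their orthogonal complement in $\C^{j_l-1}$, which has dimension $j_l-l$. So $X_J$ is a tower of closed disc bundles, and in particular a compact manifold with boundary. Its interior is given by $x_{j_l,l}>0$ for all $l$. By the Gram--Schmidt process, $\pi_J$ maps the interior homeomorphically onto $Z_J^+$.

The dualizing complex of a manifold with boundary is the extension by zero of that of its interior. Hence (C-1) gives
\begin{equation}\label{eq:F}
\cF_J:=(\pi_J)_*\cC_{X_J}\cong\Delta_J[2\ell(J)].
\end{equation}

Let $e_I\in X_I$ be the frame $(e_{i_1},\dots,e_{i_d})$ and put $z_I=\pi_I(e_I)$. The definitions give
\begin{equation}\label{eq:action}
X_I\,M(I,J)\subset X_J,\qquad \pi_J^{-1}(z_I)=e_I\,M(I,J).
\end{equation}
Right multiplication by $U(d)$ does not change the column span. By (C-2), a chain on $M(I,J)$ therefore defines a map of graded sheaves $\cF_I\to\cF_J$. These maps are strictly associative and satisfy the Leibniz rule. Through $\Phi$, the complex $\cF=\bigoplus_J\cF_J$ becomes a sheaf of right $dg$-modules over $\cA$.

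\subsection{The model}
Let $\mathrm D_{Z^+}(Z,\Lambda)$ be the bounded derived category of sheaves whose cohomology is constant along the Schubert cells, with finitely generated stalks.

\begin{theorem}[$dg$-model]\label{thm:model}
The action on $\cF\cong\bigoplus_J\Delta_J[2\ell(J)]$ induces a quasi-isomorphism of $dg$-algebras $\cA\to\REnd(\cF)^{\mathrm{op}}$. The functor $\cF\otimes^L_\cA-$ is an equivalence
$$\operatorname{Perf}(\cA)\xrightarrow{\ \sim\ }\mathrm D_{Z^+}(Z,\Lambda),\qquad \cA1_J\mapsto\Delta_J[2\ell(J)].$$
\end{theorem}

\begin{proof}
Take a K-injective resolution of $\cF$ as a sheaf of $dg$-modules over $\cA$. Since $\cA$ is a bounded complex of free $\Lambda$-modules, the resolution is also K-injective over $\Lambda$. The action on it is a homomorphism of $dg$-algebras $\cA\to\REnd(\cF)^{\mathrm{op}}$. We have to show that the induced maps
$$\rho\colon H_p(\cA(I,J))\to\Hom_{\mathrm D(Z)}(\cF_I[p],\cF_J)$$
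are bijective.

Let $\iota\colon Z_I^+\to Z$ be the inclusion and let $z=z_I$. By \eqref{eq:F}, $\cF_I$ is extended by zero from $Z_I^+$. So $\iota^!$ identifies the target of $\rho$ with $\Hom(\iota^!\cF_I[p],\iota^!\cF_J)$. Both complexes on the right have locally constant cohomology on an affine space. On such complexes the costalk at a point is fully faithful. Hence the map
$$\tau\colon\Hom_{\mathrm D(Z)}(\cF_I[p],\cF_J)\to\Hom_{\mathrm D(\Lambda)}(R\Gamma_z\cF_I[p],R\Gamma_z\cF_J)$$
is bijective.

By (C-1) and \eqref{eq:action}, the costalk $R\Gamma_z\cF_J$ is computed by the sections of $\cF_J$ supported at $z$, that is, by $C(e_IM(I,J))$. For $J=I$ this complex is $\Lambda\cdot[e_I]$. So the target of $\tau$ is $H_p(M(I,J))$. A cycle $a\in\cA(I,J)$ sends $[e_I]$ to $[e_I]\cdot\Phi(a)$. Therefore $\tau\rho$ is the map induced by $\Phi$, and it is bijective by Proposition \ref{prop:qis}. This proves the first statement.

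It follows that $\cF\otimes^L_\cA-$ is fully faithful on perfect modules, see \cite{Ke}. Its image is the thick subcategory generated by the $\Delta_J$. This is $\mathrm D_{Z^+}(Z,\Lambda)$, because the cells are contractible and finitely generated $\Lambda$-modules are perfect.
\end{proof}

If we place $\cA(I,J)_p$ in cohomological degree $2(\ell(J)-\ell(I))-p$, we obtain a model of $\REnd(\Delta)^{\mathrm{op}}$ itself.

\section{Cohomology and higher multiplications}

\subsection{A product formula}
For $I\le J$ put $h_l=|\{k\mid i_k\le j_l\}|-l+1$. Let $H_{c,b}$ denote the part of homology with $c$ crossings and $b$ dots. The next result refines the dimension formulas of \cite{Sh,Bi} for Grassmannians.

\begin{theorem}[Product formula]\label{thm:homology}
The homology of $\cA(I,J)$ is free over $\Lambda$, and
$$\sum_{c,b}\rk H_{c,b}(\cA(I,J))\,u^cv^b=\prod_{l:\ j_l\notin I}(1+u^{h_l-1}v).$$
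In particular, the groups $\Hom(\Delta_I,\Delta_J[m])$ are free, and their Poincar\'e polynomial is $t^{2(\ell(J)-\ell(I))}\prod_{j_l\notin I}(1+t^{1-2h_l})$.
\end{theorem}

\begin{proof}
It suffices to treat $\Lambda=\Z$. We first find the total rank. Choosing the columns one at a time exhibits $M(I,J)$ as a tower of bundles. If $j_l\in I$, the $l$-th stage is a disc bundle, as for $X_J$. Otherwise it is the sphere bundle of a complex vector bundle of rank $h_l$, namely the orthogonal complement of the previous columns. This bundle is stably trivial, so its Euler class vanishes. By the Gysin sequence and Proposition \ref{prop:qis}, the homology of $\cA(I,J)$ has rank $2^{|J\setminus I|}$.

We now use induction on $d$. Let $m=h_1$ and $v_k=s_{k-1}\cdots s_1$. Let $\cA'=\cA(I\setminus\{i_m\},J\setminus\{j_1\})$, placed on the strands $2,\dots,d$. Its parameters are $h_2,\dots,h_d$. Since $i_1<\dots<i_m\le j_1<j_2$, we have
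$$\cA(I,J)=\bigoplus\partial_{v_k}y_1^\epsilon\,\cA'.$$
Here $1\le k\le m$ and $\epsilon\in\{0,1\}$, and $(k,\epsilon)=(m,1)$ is omitted if $j_1\in I$.

Filter this complex by $k-1+\epsilon$. By \eqref{eq:diff} we have $\dif\partial_{v_k}=\sum_{l=2}^k\partial_{v_k(1,l)}(y_1-y_l)$, and $v_k(1,l)$ sends $1$ to $l-1$. Hence the differential respects the filtration. The associated graded complex is $\mathcal S\otimes\cA'$, where $\mathcal S$ is spanned by the $\partial_{v_k}y_1^\epsilon$ and its only non-zero differentials are $\partial_{v_k}\mapsto\partial_{v_{k-1}}y_1$. The homology of $\mathcal S$ has the basis $\{1\}$ if $j_1\in I$, and $\{1,\partial_{v_m}y_1\}$ otherwise.

By induction, the first page $H(\mathcal S)\otimes H(\cA')$ of the spectral sequence is free with the stated polynomial. It already has rank $2^{|J\setminus I|}$, so all further differentials vanish. The last statement follows from Theorem \ref{thm:model}.
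\end{proof}

Every non-zero boundary involves dots. So the theorem has the following consequence:
\begin{equation}\label{eq:dotless}
\text{a cycle of positive degree without dots is zero.}
\end{equation}

\subsection{An illustrative example}
In $\Gr(2,4)$ take $I_0=\{1,2\}$, $I_1=\{1,3\}$, $I_2=\{2,4\}$ and $I_3=\{3,4\}$. Write $\partial=\partial_1$ and consider the cycles
$$a=y_2\in\cA(I_0,I_1),\qquad b=y_1-y_2\in\cA(I_1,I_2),\qquad c=1\in\cA(I_2,I_3).$$
Then $ab=\dif(-\partial y_2)$ in $\cA(I_0,I_2)$ and $bc=\dif\partial$ in $\cA(I_1,I_3)$. So the Massey product $\langle a,b,c\rangle$ is represented, up to sign, by
$$-\partial y_2+y_2\partial=\partial(y_1-y_2).$$
This cycle generates $H_3(\cA(I_0,I_3))\cong\Lambda$. The homology of $\cA(I_0,I_2)$ and of $\cA(I_1,I_3)$ lies in degrees $0$ and $1$. Hence there is no indeterminacy, and $\langle a,b,c\rangle\ne0$.

\begin{proposition}\label{prop:nogo}
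Let $2\le d\le n-2$. There is no $dg$-algebra structure on the sum over $I\le J$ of the Deodhar-type complexes of \cite{ES} which is quasi-isomorphic to $\REnd(\Delta)^{\mathrm{op}}$ compatibly with the decomposition by pairs $(I,J)$.
\end{proposition}

\begin{proof}
Add $\{5,\dots,d+2\}$ to each of $I_0,\dots,I_3$. The new strands are horizontal and never crossed, so the Massey product above remains non-zero.

We have $|I_0\setminus I_2|=|I_1\setminus I_3|=1$. For these two pairs there is only one Deodhar-type stratum, and the complex of \cite{ES} has zero differential. In a $dg$-algebra as in the statement, representatives of $a,b,c$ would therefore satisfy $ab=bc=0$ exactly. The Massey product would then contain zero, a contradiction.
\end{proof}

\subsection{The optimal vanishing bound}
A \emph{graded minimal model} of $\cA$ is an $A_\infty$-structure $(m_r)_{r\ge2}$ on $H(\cA)$ together with an $A_\infty$-morphism $(f_r)\colon H(\cA)\to\cA$. We require that $f_1$ induces the identity on homology, and that all maps respect the weight and the decomposition by pairs $(I,J)$. Since $H(\cA)$ is free, such models exist by homotopy transfer \cite{Ka}.

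The number of crossings is the degree minus the weight. Hence $m_r$ adds $r-2$ crossings and removes $r-2$ dots, while $f_r$ adds $r-1$ crossings and removes $r-1$ dots.

\begin{theorem}[Higher multiplications]\label{thm:ainfty}
Let $N=\binom d2$. In every graded minimal model of $\cA$ we have $m_r=0$ for $r>N+2$. If $n\ge d(N+3)$, then $m_{N+2}\ne0$ in every graded minimal model.
\end{theorem}

\begin{proof}
The first statement holds because a diagram has at most $N$ crossings. For the second, consider
$$L_a=\{(k-1)(N+2)+a+1\mid1\le k\le d\}\quad\text{for }0\le a\le N+1,$$
and $J=\{d(N+2)+1,\dots,d(N+3)\}$. Then $\cA(L_a,J)=\cN$. For $a<b$, the complex $\cA(L_a,L_b)$ is the exterior algebra $\mathcal Y$ on $y_1,\dots,y_d$. It has no crossings. So on the objects $L_a$ the map $f_1$ is the identity, $m_2$ is the exterior product, and all higher $f_r$ and $m_r$ vanish.

Let $u\in\cN$ have $j$ crossings and no dots. Write $\dif u=\sum_ky_k\,\delta_k(u)$, where the $\delta_k(u)$ have no dots. Define $\kappa(u)\in\mathcal Y^{\otimes j}$ by $\kappa(u)=u\in\Lambda$ for $j=0$, and by
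$$\kappa(u)=\sum_ky_k\otimes\kappa(\delta_ku)\qquad\text{for }j\ge1.$$
The operators $\delta_k$ commute, because $\dif^2=0$. So $\kappa(u)$ is a symmetric tensor of elements of degree one, and multiplying two adjacent factors annihilates it. We view $(\kappa(u),1)$ as a sum of composable sequences along $L_{N+1-j},\dots,L_{N+1},J$.

\emph{Claim.} We have $f_{j+1}(\kappa(u),1)=\pm u$, with a sign depending only on $j$. If $j\ge1$, then also $m_{j+1}(\kappa(u),1)=0$.

For $j=0$ this says $f_1(1)=1$. For $j\ge1$, evaluate the equation for an $A_\infty$-morphism on $(\kappa(u),1)$. The terms in which some $m_r$ is applied to factors of $\kappa(u)$ alone vanish. The terms in which some $m_r$ is applied to a proper final segment vanish by induction, since these segments have the form $(\kappa(\delta_{k_i}\cdots\delta_{k_1}u),1)$. What remains is
\begin{align*}
f_1m_{j+1}(\kappa(u),1)&=\pm\sum_ky_k\,f_j(\kappa(\delta_ku),1)\pm\dif f_{j+1}(\kappa(u),1)\\
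&=\dif\bigl(\pm u\pm f_{j+1}(\kappa(u),1)\bigr).
\end{align*}
The right hand side is a boundary, so $m_{j+1}(\kappa(u),1)=0$. The element in brackets is then a cycle of positive degree without dots. It vanishes by \eqref{eq:dotless}, which proves the claim.

Finally, let $w_0\in S_d$ be the longest element and put $\upsilon=y_1\cdots y_d\in\cA(L_0,L_1)$. Evaluate the same equation on $(\upsilon,\kappa(\partial_{w_0}),1)$. Using $\upsilon y_k=0$ and the claim, we find
$$f_1m_{N+2}(\upsilon,\kappa(\partial_{w_0}),1)\equiv\pm\,\upsilon\,f_{N+1}(\kappa(\partial_{w_0}),1)=\pm\,\upsilon\,\partial_{w_0}$$
modulo boundaries. The element $\upsilon\partial_{w_0}$ spans the top degree of $\cN$, so it is not a boundary. Hence $m_{N+2}\ne0$.
\end{proof}

\end{document}
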